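\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Independent spanning trees in infinitely connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for infinite $\kappa$, every $\kappa$-connected graph has $\lambda$ independent spanning trees at any prescribed root for every $\lambda<\kappa$. The Zehavi--Itai conjecture itself fails for infinite connectivity: there is an $\aleph_0$-connected graph without $\aleph_0$ independent spanning trees.
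\end{abstract}

\maketitle

\section{Overview}

Spanning trees $(T_i\colon i\in I)$ of a graph $G$ are \emph{independent at} a vertex $r$ if for every vertex $v\neq r$ the paths $vT_ir$ are pairwise distinct and internally disjoint. In a highly connected graph, Menger's theorem supplies many such paths for each $v$ separately. The following conjecture from \cite{ZI} asserts that they can be chosen consistently for all $v$.

\begin{conjecture}[Zehavi and Itai, 1989]
Every finite $k$-connected graph has $k$ independent spanning trees at each of its vertices.
\end{conjecture}

This was confirmed for $k=2$ by Itai and Rodeh \cite{IR}, for $k=3$ by Cheriyan and Maheshwari \cite{CM} and by Zehavi and Itai \cite{ZI}, and for $k=4$ by Curran, Lee and Yu \cite{CLY}.

Monteiro \cite{Monteiro} recently took up the problem for infinite graphs. He proved the case $k=2$ for all graphs, and the case $k=3$ for locally finite chordal graphs and for graphs with a universal vertex or a finite vertex cover. For arbitrary infinite graphs, no connectivity assumption, finite or infinite, seems to have been known to force three independent spanning trees.

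Here we consider the problem for infinite connectivity. For an infinite cardinal $\kappa$, a graph is \emph{$\kappa$-connected} if it has at least $\kappa$ vertices and stays connected when fewer than $\kappa$ vertices are deleted. The corresponding question for edges has a positive answer, since every $\kappa$-edge-connected graph has $\kappa$ edge-disjoint spanning trees by a theorem of Laviolette \cite{Laviolette}. For vertices, we obtain every smaller number of trees.

\begin{theorem}\label{thm_main}
Let $\kappa$ be an infinite cardinal and let $\lambda<\kappa$. Then every $\kappa$-connected graph has $\lambda$ independent spanning trees at each of its vertices.
\end{theorem}

The exact analogue of the conjecture, however, is false.

\begin{theorem}\label{thm_example}
There is an $\aleph_0$-connected graph on $2^{\aleph_0}$ vertices that does not have $\aleph_0$ independent spanning trees at any of its vertices.
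\end{theorem}

Thus every infinitely connected graph has $k$ independent spanning trees for each $k\in\N$, and the least connectivity that forces infinitely many is exactly $\aleph_1$. We do not decide whether $\lambda=\kappa$ can be reached for uncountable $\kappa$.

We prove Theorem~\ref{thm_main} by a greedy construction, described in Section~\ref{sec_setup}. It is analysed in Section~\ref{sec_infinite} for infinite $\lambda$, and in Section~\ref{sec_finite} for finite $\lambda$, which is the harder case. Theorem~\ref{thm_example} is proved in Section~\ref{sec_example}.

\section{Routings, parts and legs}\label{sec_setup}

Our graph-theoretic terminology is that of \cite{Diestel}. Fix $\lambda<\kappa$ with $\kappa$ infinite, a $\kappa$-connected graph $G$ and a vertex $r$. We may assume $\lambda\geq2$, and we call the ordinals $i<\lambda$ \emph{colours}.

It is convenient to split the root. Let $H$ arise from $G-r$ by attaching a new leaf $r_a$ to every neighbour $a$ of $r$, and let $S_0$ be the set of these leaves. As $r$ has at least $\kappa$ neighbours and $G-r$ is $\kappa$-connected,
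\begin{equation}\label{eq_fan}
\text{no $v\notin S_0$ is separated from $S_0$ in $H$ by fewer than $\kappa$ vertices other than $v$.}
\end{equation}

Let $S_0\subseteq S\subseteq V(H)$. A \emph{routing} on $S$ is a family of maps $p_i\colon S\setminus S_0\to S$, one for each colour, such that for all $v\in S$:
\begin{itemize}
\item the sequence $v,p_i(v),p_i(p_i(v)),\ldots$ is a finite path in $H$ that ends in $S_0$, and
\item the vertex sets $P_i(v)$ of these paths satisfy $P_i(v)\cap P_j(v)=\{v\}$ for $i\neq j$.
\end{itemize}
In particular, $P_i(v)=\{v\}$ for $v\in S_0$. We write $P_i(Y)=\bigcup_{y\in Y}P_i(y)$. Given a routing on $V(H)$, identify all vertices of $S_0$ with $r$. Then the edges $vp_i(v)$ form a spanning tree $T_i$ of $G$, and these trees are independent at $r$. So it suffices to find a routing on $V(H)$.

We build routings, each extending the earlier ones, on a continuous increasing sequence of sets $S_\alpha$. A component $K$ of $H-S_\alpha$ is said to have \emph{level} $\alpha$. By \eqref{eq_fan}, its neighbourhood $N(K)$ has at least $\kappa$ vertices. To obtain $S_{\alpha+1}$, we add to $S_\alpha$ a non-empty set $W_K\subseteq V(K)$ for every $K$ of level $\alpha$. Hence $S_\alpha=V(H)$ for some $\alpha$. This form of recursion is the one behind the normal partition trees of Brochet and Diestel \cite{BD}.

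The sets $W_K$ and the singletons in $S_0$ are the \emph{parts}, and the components of $K-W_K$ are the \emph{children} of $K$. If $K$ has level $\alpha$ and $\beta\leq\alpha$, let $K_\beta$ be the component of level $\beta$ that contains $K$. For $\beta<\alpha$ we have
\begin{equation}\label{eq_nbhd}
N(K)\cap S_\beta\subseteq N(K_\beta)
\qquad\text{and}\qquad
N(K)\cap(S_{\beta+1}\setminus S_\beta)\subseteq W_{K_\beta}.
\end{equation}

\subsection*{Constructing a part}
Given $K$, we grow a set $X\subseteq V(K)$, starting from any one vertex. There are $\omega$ rounds, and each round consists of one \emph{$i$-phase} for every colour $i$. In an $i$-phase we treat in turn all $u\in X$ for which $p_i(u)$ is still undefined. For such a vertex $u$, put
\[
R=\{t\in N(K)\colon \text{some $u$--$t$ path has all its inner vertices in } K-X\}.
\]
We choose some $t\in R$, by rules to be specified, and such a path $u=x_0,x_1,\ldots,x_m=t$. Then we set $p_i(x_\ell)=x_{\ell+1}$ for all $\ell<m$ and add the inner vertices of the path to $X$. We call this path an \emph{$i$-leg}, with \emph{foot} $t$ and \emph{range} $R$.

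At the end of an $i$-phase, $p_i$ is defined on all of $X$. Let $W_K$ be the final set $X$. If $\lambda$ is infinite, then there are at most $\lambda$ legs and $|W_K|\leq\lambda$. If $\lambda$ is finite, then only finitely many legs precede any given one, and $W_K$ is countable.

Every $u\in W_K$ lies on exactly one $i$-leg. Let $t_i(u)$ be its foot, and let $L_i(u)$ be the set of its vertices from $u$ onwards, without the foot. Then $P_i(u)=L_i(u)\cup P_i(t_i(u))$.

A leg is \emph{attached} to a child $K'$ of $K$ if it contains a vertex of $N(K')\cap W_K$. The last assertion of the next lemma says that whatever can be reached through a left-over component was already available to the greedy construction. Pitz \cite{Pitz} uses a closure argument of this kind to construct normal spanning trees.

\begin{lemma}\label{lem_legs}
The legs constructed in $K$ have the following properties.
\begin{enumerate}[label=$(\roman*)$]
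\item\label{leg_large} Every range has at least $\kappa$ vertices.
\item\label{leg_disjoint} If $u,v\in W_K$ and $i\neq j$, then $L_i(u)\cap L_j(v)\subseteq\{u,v\}$.
\item\label{leg_attached} The range of every leg attached to $K'$ includes $N(K')\cap N(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When a leg from $u$ is constructed, $R\cup(X\setminus\{u\})$ separates $u$ from $S_0$, and $|X|<\kappa$. So \ref{leg_large} follows from \eqref{eq_fan}. Assertion \ref{leg_disjoint} holds because no vertex is an inner vertex of two legs. For \ref{leg_attached}, follow the leg up to a vertex in $N(K')\cap W_K$, and continue through $K'$, which avoids $W_K$.
\end{proof}

By \ref{leg_disjoint}, the extended maps form a routing as soon as our choice of feet ensures that
\begin{equation}\label{eq_feet}
P_i(t)\cap P_j(t')=\emptyset
\quad\text{whenever $t$ is the foot of an $i$-leg, $t'$ is the foot of a $j$-leg, and $i\neq j$.}
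\end{equation}

\subsection*{Labels}
To guide the choice of feet, every component $K$, of level $\alpha$ say, receives a \emph{label}. This is a family of pairwise disjoint sets $Z_i(K)\subseteq S_\alpha$, where $Z_i(K)$ holds the vertices reserved for colour $i$. Put $Z_i^-(K)=\bigcup_{\beta<\alpha}Z_i(K_\beta)$. Our labels will satisfy
\begin{equation}\label{eq_label}
Z_i(K)\supseteq Z_i^-(K),\quad\text{with equality whenever $Z_i^-(K)$ meets $N(K)$.}
\end{equation}
So a colour reserves nothing new as long as it owns a vertex in the neighbourhood. This is what controls the limit levels.

\begin{lemma}\label{lem_limit}
Let $K$ have level $\alpha>0$, and suppose that \eqref{eq_label} holds for all $K_\beta$ with $\beta<\alpha$. Then for every colour $i$ there is $\beta<\alpha$ with $N(K)\cap Z_i^-(K)\subseteq N(K_\beta)\cap Z_i(K_\beta)$.
\end{lemma}

\begin{proof}
We may assume that some $z\in N(K)$ lies in $Z_i(K_\beta)$ for some $\beta<\alpha$. By \eqref{eq_nbhd}, we have $z\in N(K_\gamma)$ whenever $\beta\leq\gamma<\alpha$. By \eqref{eq_label} and induction, $Z_i(K_\gamma)=Z_i(K_\beta)$ for all these $\gamma$. Hence $Z_i^-(K)=Z_i(K_\beta)\subseteq S_\beta$, and \eqref{eq_nbhd} gives the assertion.
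\end{proof}

\section{Infinitely many trees}\label{sec_infinite}

If $\lambda$ is infinite, then every part is smaller than every range, and we can afford to reserve whole parts.

\begin{proof}[Proof of Theorem~\ref{thm_main} for infinite $\lambda$]
We construct labels satisfying \eqref{eq_label} such that each $Z_i(K)$ is a union of parts and
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} for every $u\in N(K)$, all vertices of $P_i(u)$ outside the part of $u$ lie in $Z_i(K)$;
\item\label{A2} $|N(K)\cap Z_i(K)|\leq\lambda$.
\end{enumerate}
At level $0$ and at limit levels, put $Z_i(K)=Z_i^-(K)$. At level $0$ there is nothing to check. At a limit level $\alpha$, every $u\in N(K)$ lies in $N(K_\beta)$ for some $\beta<\alpha$, which gives \ref{A1}. Lemma~\ref{lem_limit} gives \ref{A2}.

Now suppose that $K$ has been labelled, and consider an $i$-leg with range $R$. If $R$ meets $Z_i(K)$, choose the foot in $R\cap Z_i(K)$. Otherwise, choose it in a part that avoids $\bigcup_jZ_j(K)$ and contains no foot of an earlier leg constructed in $K$. This excludes at most $\lambda$ vertices of $N(K)$, so the choice is possible by Lemma~\ref{lem_legs}\ref{leg_large}.

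Let $Z_i^+$ be the union of $Z_i(K)$ and all parts that contain the foot of one of these $i$-legs. The sets $Z_i^+$ are pairwise disjoint. By \ref{A1}, the foot $t$ of any $i$-leg satisfies $P_i(t)\subseteq Z_i^+$. This proves \eqref{eq_feet}.

For a child $K'$ of $K$, let $Z_i(K')$ be the union of $Z_i(K)$ and all parts that contain the foot of an $i$-leg attached to $K'$. This adds at most $\lambda$ vertices, so \ref{A2} holds for $K'$. Condition \ref{A1} is inherited by the vertices of $N(K')\cap N(K)$. It holds for $u\in N(K')\cap W_K$ because the $i$-leg through $u$ is attached to $K'$, whence $P_i(t_i(u))\subseteq Z_i(K')$.

Finally, suppose that $Z_i(K)$ meets $N(K')$. By Lemma~\ref{lem_legs}\ref{leg_attached}, every $i$-leg attached to $K'$ then has its foot in $Z_i(K)$. So $Z_i(K')=Z_i(K)$, as required by \eqref{eq_label}.
\end{proof}

\section{Finitely many trees}\label{sec_finite}

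Throughout this section, $\lambda\geq2$ is finite. Now a range may lie inside a single part, so we have to reserve individual vertices. Reserving one path can obstruct the paths of other vertices, and we begin by describing this effect.

\subsection*{Conflicts}
For vertices $t,u$ whose paths have been defined, write $t\to_iu$ if $P_i(t)$ meets $P_j(u)$ for some $j\neq i$. Note that $t\to_iu$ for all $u\in P_i(t)$. We say that $t$ and $u$ \emph{conflict} if $t\to_iu$ for some $i$. This is a symmetric relation.

Let $K$ have level $\alpha$, and let $(Z_i)$ be a family of pairwise disjoint subsets of $S_\alpha$. A vertex of $N(K)$ is \emph{bound} if it lies in some $Z_i$, and \emph{free} otherwise. For a set $Y$ of free vertices, let $\cl_i(Y)$ be the smallest superset of $Y$ that contains, with any vertex $t$, all free $u$ with $t\to_iu$. The family $(Z_i)$ is \emph{good for $K$} if for all colours $i$:
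\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $P_i(u)\subseteq Z_i$ for all $u\in N(K)\cap Z_i$, and $P_i(u)\cap Z_j=\emptyset$ for all free $u$ and all $j\neq i$;
\item\label{G2} $N(K)\cap Z_i$ is finite;
\item\label{G3} $\cl_i(u)$ is finite for every free vertex $u$.
\end{enumerate}

\begin{lemma}\label{lem_bind}
Suppose that $(Z_i)$ satisfies \ref{G1}. Let $Y_i=\cl_i(Y_i)$ be sets of free vertices such that no vertex of $Y_i$ conflicts with a vertex of $Y_j$ for $i\neq j$. Then the sets $Z_i'=Z_i\cup P_i(Y_i)$ are pairwise disjoint and satisfy \ref{G1}, and $N(K)\cap Z_i'=(N(K)\cap Z_i)\cup Y_i$.
\end{lemma}

\begin{proof}
For $i\neq j$, the set $P_i(Y_i)$ avoids $Z_j$ by \ref{G1}, and it avoids $P_j(Y_j)$ by assumption. So the $Z_i'$ are disjoint. If $u$ is free for $(Z_i)$ and $P_j(u)$ meets $P_i(Y_i)$ for some $j\neq i$, then $u\in\cl_i(Y_i)=Y_i$. This applies in particular if $u\in P_i(Y_i)$. Both remaining assertions follow.
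\end{proof}

Suppose that $(Z_i)$ is good for $K$ and that some $Z_i$ misses $N(K)$. Since $N(K)$ is infinite, there is a free vertex $t$. By Lemma~\ref{lem_bind}, the family stays good when we add $P_i(\cl_i(t))$ to $Z_i$; note that closures can only shrink when free vertices become bound. Doing this for each such colour in turn gives a good family in which every set meets $N(K)$. We call it a \emph{completion} of $(Z_i)$.

Every label in this section will be a completion of a good family. Once $K$ is labelled, we speak of vertices being free or bound \emph{for $K$}, and write $\cl_i^K$ for the closure. The \emph{clusters} of $K$ are the components of the conflict graph on its free vertices.

We also give each vertex a \emph{weight} $\nu(v)\in\N$. The vertices of $S_0$ have weight $0$. For a labelled component $K$, let $c(K)$ be the largest weight of a vertex that is bound for $K$. Once $W_K$ is constructed, its vertices receive pairwise distinct weights greater than $c(K)$. A set is \emph{sparse} if it contains only finitely many vertices of each weight. Parts are sparse, and so are finite unions of sparse sets. We shall maintain that
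\begin{equation}\label{eq_clusters}
\text{every cluster of $K$ is sparse.}
\end{equation}

\subsection*{Choosing the feet}
Suppose that $K$ has level $\alpha$, is labelled, and satisfies \eqref{eq_clusters}. While constructing $W_K$ we keep a finite set $M$ of free vertices, initially empty. Some subsets of $M$ will be declared \emph{shared sets}, each with a colour. The foot of an $i$-leg with range $R$ is chosen by the first of the following rules that applies.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $R$ meets $Z_i(K)$, choose the foot in $R\cap Z_i(K)$.
\item\label{R2} If $R$ meets a shared set of colour $i$, choose the foot in the earliest such set.
\item\label{R3} If $R$ is not sparse, choose a foot $t\in R$ in a cluster that avoids $M$. Declare $\cl_i^K(t)$ a shared set of colour $i$, and add its vertices to $M$.
\item\label{R4} If $R$ is sparse, let $R'$ be the set of its free vertices of weight at most $c(K)$. Choose a free foot $t\in R$ outside $\bigcup_j\cl_j^K(M\cup R')$, and add $t$ to $M$. This leg and its foot are called \emph{private}.
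\end{enumerate}
The choice in \ref{R3} is possible because $R$ meets infinitely many clusters, by \ref{G2} and \eqref{eq_clusters}. The choice in \ref{R4} is possible because $R$ is infinite and only finitely many vertices are excluded.

Whenever vertices are added to $M$, they lie outside $\bigcup_j\cl_j^K(M)$, so they conflict with no vertex added before. Hence free feet of legs of different colours do not conflict. Together with \ref{G1}, this proves \eqref{eq_feet}.

Call a child of $K$ \emph{critical} if a private leg is attached to it. Only for such children can new vertices conflict with old free ones.

\begin{lemma}\label{lem_child}
Every child $K'$ of $K$ can be labelled with a completion of a good family so that \eqref{eq_label} and the following statements hold.
\begin{enumerate}[label=$(\roman*)$]
\item\label{child_clean} If $K'$ is not critical, then no vertex of $N(K')\cap W_K$ conflicts with a vertex of $S_\alpha$ that is free for $K'$.
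\item\label{child_closure} Let $x\in S_\alpha$ be free for $K'$. If $K'$ is not critical or $\nu(x)\leq c(K)$, then $\cl_i^{K'}(x)\subseteq\cl_i^K(x)$ for all $i$.
\item\label{child_critical} If $K'$ is critical, then $N(K')$ is sparse and misses $Z_i(K)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_i$ be the union of those shared sets of colour $i$ that contain the foot of an $i$-leg attached to $K'$. Apply Lemma~\ref{lem_bind} to $K$ to obtain the sets $Z_i'=Z_i(K)\cup P_i(Y_i)$. If $Z_i(K)$ meets $N(K')$, then by Lemma~\ref{lem_legs}\ref{leg_attached} all $i$-legs attached to $K'$ follow \ref{R1}, and so $Z_i'=Z_i(K)$. We show that $(Z_i')$ is good for $K'$. Any completion of it then satisfies \eqref{eq_label}, and we take one as the label of $K'$.

By Lemma~\ref{lem_bind}, condition \ref{G1} holds at all vertices of $N(K)$. Consider $u\in N(K')\cap W_K$, which is free as it lies outside $S_\alpha$. Its $i$-leg is attached to $K'$. So $t_i(u)$ either lies in $Z_i'$, or it is private and lies in no $Z_j'$. In both cases $P_i(u)$ avoids all $Z_j'$ with $j\neq i$. This proves \ref{G1}.

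For \ref{G2}, we must show that $Y_i\cap N(K')$ is finite. We may assume that some shared set $D$ of colour $i$ meets $N(K')$. By Lemma~\ref{lem_legs}\ref{leg_attached}, every $i$-leg that is attached to $K'$ and constructed after $D$ has its foot in $Z_i(K)$, in $D$, or in an earlier shared set. Hence $Y_i$ is finite.

Next, let $y\in N(K)\setminus\bigcup_\ell Z_\ell'$ and $u\in N(K')\cap W_K$. For $i\neq j$, the set $P_i(y)$ avoids both $W_K$ and $Z_j'$. Therefore,
\begin{equation}\label{eq_cross}
\text{if $P_i(y)$ meets $P_j(u)$ with $i\neq j$, then $t_j(u)$ is private and $P_i(y)$ meets $P_j(t_j(u))$.}
\end{equation}

For \ref{G3}, fix a colour $i$ and a vertex $x\in N(K')$ that is free for $(Z_\ell')$. Put $C_0=\cl_i^K(x)$ if $x\in S_\alpha$, and $C_0=\emptyset$ otherwise. Distinct private legs have distinct feet, so only finitely many of them end in $C_0$. Consider the end of an $i$-phase by which all these legs have been constructed, and by which $x\in X$ if $x\in W_K$. With the values of $X$ and $M$ at this moment, put
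\[
C=X\cup C_0\cup\cl_i^K(M).
\]
This finite set contains $x$. By \ref{R4}, it contains no foot of a private leg constructed later. Let $y,z\in N(K')$ be free for $(Z_\ell')$, with $y\in C$, and suppose that $P_i(y)$ meets $P_j(z)$ for some $j\neq i$. We check that $z\in C$.
\begin{itemize}
\item If $y,z\in S_\alpha$, then $z\in\cl_i^K(y)\subseteq C$.
\item If $y\in S_\alpha$ and $z\in W_K$, then by \eqref{eq_cross} the foot $t_j(z)$ is private and lies in $\cl_i^K(y)\subseteq C$. So the $j$-leg through $z$ has been constructed, and $z\in X$.
\item If $y\in W_K$ and $z\in S_\alpha$, then by \eqref{eq_cross} the foot $t_i(y)$ is private and $t_i(y)\to_iz$. As $y\in X$ and an $i$-phase has just ended, $t_i(y)\in M$. So $z\in\cl_i^K(M)$.
\item If $y,z\in W_K$ are distinct, then $L_i(y)$ meets $L_j(z)$ by \eqref{eq_feet}. By Lemma~\ref{lem_legs}\ref{leg_disjoint}, either $z\in L_i(y)\subseteq X$, or $y$ is an inner vertex of the $j$-leg through $z$. In the latter case this leg has been constructed, since $y\in X$, and again $z\in X$.
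\end{itemize}
This proves \ref{G3}.

Statement \ref{child_clean} is immediate from \eqref{eq_cross}. If the inclusion in \ref{child_closure} fails, then $y\to_iu$ for some $y\in\cl_i^K(x)$ and $u\in W_K$ that are both free for $K'$. By \eqref{eq_cross}, some private leg attached to $K'$ has its foot in $\cl_i^K(x)$. So $K'$ is critical. Moreover, $x$ lies in the range of this leg, so $\nu(x)>c(K)$ by \ref{R4}. This proves \ref{child_closure}.

For \ref{child_critical}, let $R$ be the range of a private $i$-leg attached to $K'$. Then $N(K')\subseteq R\cup W_K$, and both $R$ and $W_K$ are sparse and miss $Z_i(K)$.
\end{proof}

\subsection*{Counting critical steps}
Each critical step loses a bound vertex from the neighbourhood. We now show that this makes the thresholds $c(K)$ at critical steps tend to infinity.

\begin{lemma}\label{lem_count}
Let $K$ have level $\delta$, and suppose that the construction has been carried out as above for all $K_\beta$ with $\beta<\delta$. Let $B=\{\beta<\delta\colon K_{\beta+1}\text{ is critical}\}$. Then
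\begin{enumerate}[label=$(\roman*)$]
\item\label{count_c} for every $n\in\N$, only finitely many $\beta\in B$ satisfy $c(K_\beta)<n$;
\item\label{count_sparse} the set $Q=\bigcup_{\beta\in B}N(K_{\beta+1})$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $B\neq\emptyset$. For $\gamma<\delta$, let $\gamma^*$ be the least element of $B$ that is at least $\gamma$, if there is one. Put
\[
E_n=\{0^*\}\cup\{\gamma^*\colon \gamma^*\text{ exists and }c(K_\gamma)<n\}
\qquad\text{and}\qquad
Q_n=\{y\in Q\colon\nu(y)\leq n\}.
\]
It suffices to show that all $E_n$ and $Q_n$ are finite. We have $E_0=\{0^*\}$. Assuming that $E_n$ is finite, we show that $Q_n$ and $E_{n+1}$ are finite.

Write $b(y)=0$ for $y\in S_0$, and $b(y)=\gamma$ for $y\in W_{K_\gamma}$. By the choice of weights, $b(y)^*\in E_n$ whenever $\nu(y)\leq n$ and $b(y)^*$ exists. For $y\in Q$ it does exist, and $y\in N(K_{b(y)^*+1})$ by \eqref{eq_nbhd}. So $Q_n$ is covered by the finitely many sets $N(K_{\beta+1})$ with $\beta\in E_n$. These are sparse by Lemma~\ref{lem_child}\ref{child_critical}, and hence $Q_n$ is finite.

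Now suppose that $c(K_\gamma)\leq n$, and that $\gamma^*$ exists but does not lie in $E_n$. By Lemma~\ref{lem_child}\ref{child_critical}, there is a colour $i$ for which $N(K_{\gamma^*+1})$ misses $Z_i(K_{\gamma^*})\supseteq Z_i(K_\gamma)$. Since labels are completions, we can pick $y\in N(K_\gamma)\cap Z_i(K_\gamma)$. Then $\nu(y)\leq n$ and $y\notin N(K_{\gamma^*+1})$.

As $b(y)\leq\gamma$, the ordinal $b(y)^*$ exists. It lies in $E_n$, so it differs from $\gamma^*$, and therefore $b(y)^*<\gamma$. By \eqref{eq_nbhd}, we have $y\in N(K_{\beta+1})$ whenever $b(y)\leq\beta<\gamma$. It follows that $y\in Q_n$, and that $\gamma^*$ is the least $\beta\in B$ with $\beta\geq b(y)$ and $y\notin N(K_{\beta+1})$. Thus $y$ determines $\gamma^*$, and $|E_{n+1}\setminus E_n|\leq|Q_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} for finite $\lambda$]
It remains to label the components at level $0$ and at limit levels, and to verify \eqref{eq_clusters} at all levels. Distinct vertices of $S_0$ do not conflict. So at level $0$ the family of empty sets is good, and we use a completion of it.

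Let $K$ have limit level $\delta$. We show that $(Z_i^-(K))$ is good for $K$. A completion of it then satisfies \eqref{eq_label} and serves as the label. Every vertex of $N(K)$ lies in $N(K_\beta)$ for all large enough $\beta<\delta$, which gives \ref{G1}. Lemma~\ref{lem_limit} gives \ref{G2}.

For \ref{G3}, let $x\in N(K)$ be free. By Lemma~\ref{lem_count}\ref{count_c}, there is $\alpha<\delta$ such that $x\in S_\alpha$ and $c(K_\beta)\geq\nu(x)$ for all $\beta\in B$ with $\beta\geq\alpha$. We claim that
\[
\cl_i^{K_\gamma}(x)\subseteq\cl_i^{K_\alpha}(x)\qquad\text{for all }\alpha\leq\gamma\leq\delta,
\]
where for $\gamma=\delta$ the closure refers to $(Z_j^-(K))$. We use induction on $\gamma$. The successor step is Lemma~\ref{lem_child}\ref{child_closure}. If $\gamma>\alpha$ is a limit, then membership in $\cl_i^{K_\gamma}(x)$ is witnessed by a finite sequence $x\to_i\cdots\to_iy$ of free vertices. These are all free for $K_\beta$ if $\beta<\gamma$ is large enough, so the induction hypothesis applies. As $\cl_i^{K_\alpha}(x)$ is finite, \ref{G3} follows.

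Finally, let $K$ be a labelled component of any level, and let $C$ be one of its clusters. If $C$ lies in one part, then it is sparse. Otherwise, every part that meets $C$ contains one of two conflicting vertices $x,u\in C$ from different parts. These cannot both lie in $S_0$. So by \eqref{eq_nbhd} we may name them such that $x\in S_\beta$ and $u\in W_{K_\beta}$ for some $\beta$. Both are free for $K_{\beta+1}$, so $K_{\beta+1}$ is critical by Lemma~\ref{lem_child}\ref{child_clean}. By \eqref{eq_nbhd}, all vertices of $C$ in the parts of $x$ and $u$ lie in $N(K_{\beta+1})$. Hence $C\subseteq Q$, and $C$ is sparse by Lemma~\ref{lem_count}\ref{count_sparse}. This proves \eqref{eq_clusters}.

The recursion therefore continues until it has produced a routing on $V(H)$.
\end{proof}

\section{As many trees as the connectivity}\label{sec_example}

Our counterexample is built along a tree of height $\omega$, with one further vertex for every branch. Such trees with tops are familiar from the theory of normal spanning trees, see Diestel and Leader \cite{DL}.

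\begin{proof}[Proof of Theorem~\ref{thm_example}]
We define a tree of finite sequences $s$, called \emph{nodes}. Every node $s$ comes with a finite set $F_s$ and a countably infinite set $U_s$ of vertices. For the empty sequence, let $F_\emptyset=\emptyset$ and let $U_\emptyset$ be any countably infinite set.

Given a node $s$, put $A_s=F_s\cup U_s$. Take a set $B_s$ of $\aleph_1$ new vertices and join each of them to all of $A_s$. For every $u\in U_s$ and every countably infinite $U\subseteq B_s$, give $s$ a successor $s'=s^\frown(u,U)$ with $F_{s'}=F_s\cup\{u\}$ and $U_{s'}=U$. Thus $|F_s|$ is the length of $s$. Finally, for every infinite branch $s_0,s_1,\ldots$ of the tree, add a new vertex, its \emph{top}, and join it to all of $\bigcup_nF_{s_n}$. The resulting graph $G$ has $2^{\aleph_0}$ vertices.

Let $X\subseteq V(G)$ be finite. Every top has infinitely many neighbours, none of which is a top. Every vertex of $B_s$ is adjacent to all of $U_s$, which is either $U_\emptyset$ or an infinite subset of $B_t$ for the predecessor $t$ of $s$. So in $G-X$ every vertex sends a path to $U_\emptyset$. Since all vertices of $U_\emptyset$ have a common neighbour in $B_\emptyset\setminus X$, the graph $G-X$ is connected. Hence $G$ is $\aleph_0$-connected.

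Let $V_s$ consist of the vertices of all $B_t$ with $t$ equal to or extending $s$, together with the tops of all branches through $s$. For these $t$ we have $A_t\subseteq A_s\cup V_s$, and for all other $t$ we have $A_t\cap V_s=\emptyset$. Therefore $N(V_s)\subseteq A_s$.

Suppose that $T_0,T_1,\ldots$ are independent spanning trees at some vertex $r$. There are two nodes of length $1$ whose sets $A_s\cup V_s$ are disjoint. So we can choose a node $s_1$ of length $1$ with $r\notin A_{s_1}\cup V_{s_1}$. We extend it to a branch $s_1,s_2,\ldots$ such that
\begin{equation}\label{eq_trap}
vT_ir\text{ meets }F_{s_n}\quad\text{for all }v\in V_{s_n}\text{ and }2\leq i\leq n.
\end{equation}
For $n=1$ this is vacuous. Suppose that $s_n$ has been chosen. For each of the uncountably many $v\in B_{s_n}$, the path $vT_{n+1}r$ meets the countable set $A_{s_n}$. So there are a vertex $a\in A_{s_n}$ and a countably infinite set $U\subseteq B_{s_n}$ such that $a\in vT_{n+1}r$ for all $v\in U$. Pick $u\in U_{s_n}$ with $a\in F_{s_n}\cup\{u\}$, and put $s_{n+1}={s_n}^\frown(u,U)$.

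Let $2\leq i\leq n+1$ and $v\in V_{s_{n+1}}$. The path $vT_ir$ meets $A_{s_{n+1}}=F_{s_{n+1}}\cup U$. If it contains a vertex $x\in U$, then it includes $xT_ir$. This path meets $F_{s_{n+1}}$, by \eqref{eq_trap} if $i\leq n$ and by the choice of $u$ if $i=n+1$. So \eqref{eq_trap} holds for $n+1$.

Now let $v$ be the top of our branch. For large enough $n$, the set $F_{s_n}$ contains the neighbours of $v$ on $vT_0r$ and on $vT_1r$. By \eqref{eq_trap}, all of the $n+1$ paths $vT_0r,\ldots,vT_nr$ then meet $F_{s_n}$. But this set has only $n$ vertices and contains neither $v$ nor $r$, contradicting the independence of the trees.
\end{proof}

No such example can be countable.

\begin{proposition}\label{prop_small}
Let $\kappa$ be infinite. Every $\kappa$-connected graph with exactly $\kappa$ vertices has $\kappa$ independent spanning trees at each of its vertices.
\end{proposition}

\begin{proof}
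Define $H$ and $S_0$ as in Section~\ref{sec_setup}, and list the pairs $(v,i)$ with $v\in V(H)\setminus S_0$ and $i<\kappa$ in order type $\kappa$. If $p_i(v)$ is still undefined when $(v,i)$ is reached, use \eqref{eq_fan} to choose a $v$--$S_0$ path that meets the earlier paths at most in $v$, and define $p_i$ along it. This yields a routing on $V(H)$ with $\kappa$ colours.
\end{proof}

Theorems~\ref{thm_main} and~\ref{thm_example} leave one case of infinite connectivity undecided.

\begin{problem}
Let $\kappa$ be uncountable. Does every $\kappa$-connected graph have $\kappa$ independent spanning trees at each of its vertices?
\end{problem}

\end{document}
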